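\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\scr}{sc}
\DeclareMathOperator{\col}{col}

\title{Separating Words Without High Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x,y \in \{0,1\}^n$ be distinct, and suppose their longest common prefix contains no $(E+1)^{\text{st}}$ power. We show that a deterministic finite automaton with $E\exp(O((\log n)^{2/3}(\log\log n)^{1/3}))$ states separates $x$ from $y$. To do so, we determine for every word, up to a factor $n^{o(1)}$, how many states are needed to stop at an arbitrary prescribed position in it.
\end{abstract}

\maketitle

\section{Introduction}

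For distinct $x,y \in \{0,1\}^n$, write $f_n(x,y)$ for the number of states of the smallest deterministic finite automaton that accepts exactly one of them, and $f(n)$ for the maximum over all pairs. Goral\v{c}\'ik and Koubek \cite{gk} asked how fast $f(n)$ grows, and placed it between $\Omega(\log n)$ and $o(n)$. Up to logarithmic factors, the upper bound was lowered to $n^{2/5}$ by Robson \cite{robson}, to $n^{1/3}$ by Chase \cite{chase} (see also \cite{xu, kazana}), and recently to $n^{1/4}$ by Bathie \cite{bathie}.

Bathie \cite{half} also proved that, with high probability, a random word can be separated from every other word with polylogarithmically many states. He singled out words that repeat themselves at every scale, such as the Thue--Morse word, as suspected hard cases.

We prove a subpolynomial bound that allows arbitrary repetition, apart from very long periodic stretches. For a word $z$, let $E(z)$ be the largest integer $e$ such that $u^e$ is a factor of $z$ for some nonempty $u$. We set $E(z)=1$ if $z$ is empty.

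\begin{theorem}\label{main}
Let $x,y \in \{0,1\}^n$ be distinct, with longest common prefix $z$. Then
$$f_n(x,y) \le E(z)\exp\left(C(\log n)^{2/3}(\log\log n)^{1/3}\right).$$
\end{theorem}

Nothing is assumed about what follows $z$. For instance, every cube-free word can be separated from every other word of its length with $n^{o(1)}$ states.

Theorem \ref{main} comes from a statement about counting. Let $s(x)$ be the least number of states of an automaton that accepts $x$ but no proper prefix of $x$.

\begin{theorem}\label{stop}
Every $x \in \{0,1\}^n$ satisfies
$$s(x) \le E(x)\exp\left(C(\log n)^{2/3}(\log\log n)^{1/3}\right).$$
\end{theorem}

Some prefix of $x$ always needs more than $E(x)$ states (Proposition \ref{lower}). So for \textit{every} word $x$, the cost of stopping at the hardest position of $x$ is $E(x)n^{o(1)}$.

The exponent $2/3$ can often be replaced by $1/2$. Call a word $v$ \textit{special} in $x$ if both $v0$ and $v1$ are factors of $x$. Let $\beta(x)$ be the largest number of special prefixes that a factor of $x$ has.

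\begin{theorem}\label{shallow}
Every $x \in \{0,1\}^n$ satisfies
$$s(x) \le E(x)\exp\left(C\sqrt{\log n\cdot\log(\beta(x)+\log n)}\right).$$
The same bound holds for $f_n(x,y)$, for every $y \neq x$.
\end{theorem}

For factors of the Thue--Morse word, or of any fixed aperiodic linearly recurrent word, this bound is $\exp(O(\sqrt{\log n\log\log n}))$.

These theorems fall short of a new bound on $f(n)$ itself. They improve on \cite{bathie} whenever $E(z) \le n^{1/4-\epsilon}$, but say nothing new once $E(z) \ge n^{1/4}$. Section 7 describes the obstacle.

\section{Definitions and Notation}

Automata are deterministic and complete, and read the alphabet $\{0,1\}$. \textit{Time} $t$ is the moment just after the $t^{\text{th}}$ letter is read. A \textit{factor} is a contiguous substring. The letter $C$ stands for absolute constants, and $n \ge 3$ in all the theorems. Since $s(x) \le n+1$, we may assume in the proofs that $n$ is large. We put
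$$L = \lceil \log_2 n\rceil, \qquad F = L+1.$$
A nonzero integer of absolute value at most $n$ has at most $L$ prime factors. An \textit{interval} is a set $(a,b] = \{a+1,\dots,b\} \sub [n]$, where $[n] = \{1,\dots,n\}$.

Fix $x = x_1\dots x_n$. A \textit{copy} of a set $X \sub [n]$ is a translate $X+\tau \sub [n]$ with $x_{z+\tau} = x_z$ for all $z \in X$.

A \textit{sample} is a finite set of pairs $(d,\epsilon)$ with $d \ge 0$ and $\epsilon \in \{0,1\}$. It \textit{occurs} at $t \in [n]$ if $x_{t+d} = \epsilon$ for each of its pairs. This occurrence \textit{lies in} an interval $I$ if $t$ and all the positions $t+d$ do. It is \textit{preserved} by a shift $\tau$ if the sample also occurs at $t+\tau$. Two samples are \textit{incompatible} if they prescribe different letters at some offset $d$. Incompatible samples never occur at the same position.

\section{Counting with a clock, and the idea of the proof}

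This section is informal and is not used later.

An automaton that keeps the time modulo a prime $m$ can count to $m$. It can go further by waiting for a rare pattern to appear at a prescribed residue, as in \cite{robson, chase}. If the pattern has far fewer than $m$ occurrences, then for most $m$ only the intended occurrence has the right residue.

Rare patterns are usually long, so we check only a few of their letters, in the spirit of Vishkin's deterministic sampling \cite{vishkin}. Moving from one checked letter to the next is again a counting problem, on a scale smaller by some factor $G$. This suggests a recursion with $\log n/\log G$ levels. We take two devices from Bathie's two-level automaton \cite{bathie}: one clock serves all levels, and gaps between reports are tested modulo small random primes. Each of our levels then multiplies the number of states by only $\log^{O(1)}n$.

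There are two difficulties. First, a few letters of a long pattern may be matched very often, even if the pattern is not. Second, a level can follow only one candidate at a time. It may be occupied with a false candidate when the true one arrives.

We handle both by assigning a \textit{score} to each interval. From an interval of score $\rho$ we extract a few letters with two properties. An interval matching them once has score at least $\rho-2$, and a short interval matching them many times has score at least $\rho+6$. By the second property, letters taken from the highest-scoring part of a short interval are rare in it. By the first, a false candidate can only arise where the score is nearly as high as its own. Each true report can therefore be made to cancel whichever false candidate arose since the previous true report.

\section{Proof of Theorem \ref{main}}

We deduce Theorem \ref{main} from Theorem \ref{stop}.

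\begin{lemma}\label{reduction}
If distinct $x,y \in \{0,1\}^n$ have longest common prefix $z$, then $f_n(x,y) \le s(z)+2$.
\end{lemma}

\begin{proof}
Take an automaton with $s(z)$ states that accepts $z$ and no proper prefix of $z$. The state $q$ reached by $z$ is not visited earlier in the run. Redirect the two transitions out of $q$ to two new absorbing states, and let exactly one of these accept.
\end{proof}

Theorem \ref{main} follows by applying Theorem \ref{stop} to $z$, the case $|z| < 3$ being trivial. Neither $E$ nor $\beta$ increases on passing to a prefix, so the second assertion of Theorem \ref{shallow} follows from the first in the same way.

\section{Proofs of Theorems \ref{stop} and \ref{shallow}}

Both theorems follow from one construction of automata, which we now state and then prove in Section 6.

Let $G \ge 2$, $0 \le S \le L$ and $P,D \ge 1$ be integers. Put
$$\ell_j = G^j, \qquad V = (S+2)(F+1).$$
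Suppose that for each $j \ge 1$ every interval $I$ has a \textit{score} $\scr_j(I)$. The score is either $-\infty$ or an integer at most $S$, and it does not decrease when $I$ is enlarged. A nonempty set $X \sub [n]$ with $|X| \le P$ is a \textit{$(j,\rho)$-probe} if every interval $I'$ satisfies the following.

\begin{itemize}
\item[(P1)] If $I'$ contains a copy of $X$, then $\scr_j(I') \ge \rho-2$.
\item[(P2)] If $|I'| \le 3\ell_{j+1}$ and $I'$ contains more than $D$ copies of $X$, then $\scr_j(I') \ge \rho+6$.
\end{itemize}

The scores form a \textit{$(G,S,P,D)$-scheme} for $x$ if the following hold for every $j \ge 1$ and every interval $I$.

\begin{itemize}
\item[(S1)] If $|I| \ge \ell_j$, then $\scr_j(I) \ge 0$.
\item[(S2)] Suppose $\scr_j(I) \ge 0$, and $I$ is partitioned into intervals which, except possibly for the first and last, have length at least $\ell_j$. Then some part has score at least $\scr_j(I)-1$.
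\item[(S3)] Suppose $\scr_j(I) = \rho \ge 0$. Then there are multiples $c_0 < \dots < c_V$ of $\ell_{j-1}$, with $(c_0,c_V] \sub I$ and $c_V-c_0 \le \ell_j$, such that each $(c_{v-1},c_v]$ contains a $(j,\rho)$-probe and $\scr_j(I\cap(c_1,n]) < \rho$.
\end{itemize}

\begin{theorem}\label{machine}
If $x \in \{0,1\}^n$ has a $(G,S,P,D)$-scheme, then
$$s(x) \le (D+G)\,(PL)^{C(1+\log n/\log G)}.$$
\end{theorem}

Probes will be found by random sampling.

\begin{lemma}\label{sampling}
Take a nonempty list of occurrences, lying in an interval $I$, of samples of size at most $w$. There is a set $X \sub I$, of size at most $3Lw+2$ and containing the first and last elements of $I$, with the following property. If $X+\tau$ is a copy of $X$, then $\tau$ preserves at least $\frac34$ of the list.
\end{lemma}

\begin{proof}
Choose $3L$ members of the list independently and uniformly. Let $X$ consist of the positions whose letters they prescribe, together with the two ends of $I$. At most $n$ shifts satisfy $I+\tau \sub [n]$. A shift that preserves less than $\frac34$ of the list gives a copy with probability at most $(\frac34)^{3L} < \frac1n$. Now take a union bound.
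\end{proof}

For the rest of this section, put $E = E(x)+1$. Then, for each $d \ge 1$, no factor of $x$ of length $Ed$ has period $d$.

\begin{proposition}\label{scheme}
Let $B \ge 2$ and $R \le L$ be integers with $B^R > n$. Put
$$b = 2B^8, \qquad A = 4(R+2)(F+1).$$
Then $x$ has a $(G,S,P,D)$-scheme with
$$G = (R+1)A^R, \qquad S = R, \qquad P = 3LbR+2, \qquad D = 3bG^2E.$$
\end{proposition}

\begin{proof}
Fix $j \ge 1$, and put $\lambda = \ell_{j-1}$ and $\Lambda = (R+1)\lambda$. Note that $\ell_j = A^R\Lambda$ and $A = 4V$.

A \textit{cell} is an interval $(z,z+\Lambda]$. For integers $0 \le r \le R$ and $h \ge 0$, the cell has \textit{type} $(r,h)$ if there are $B^h$ pairwise incompatible samples, each of size at most $br$, with occurrences lying in $(z,z+(r+1)\lambda]$. A cell may have several types. The empty sample gives every cell the type $(r,0)$ for each $r$. Incompatible samples occur at different positions, so $B^h \le n$, and hence $h \le R-1$.

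Consider all triples $(e,r,h)$, with $e \ge 0$ an integer, such that some subinterval of $I$ of length at most $\ell_j$ contains $A^e$ disjoint cells of type $(r,h)$. Define
$$\scr_j(I) = \max\,(e+h-r-R)$$
over these triples, and $\scr_j(I) = -\infty$ if there are none. This is monotone in $I$. Since $e \le R$, it is at most $S$.

Taking $(e,r,h) = (R,0,0)$ gives (S1). A triple with $e+h-r-R \ge 0$ has
\begin{equation}\label{ranges}
e \ge 1 \qquad \text{and} \qquad r \le R-1.
\end{equation}
In (S2), an interval of length at most $\ell_j$ meets at most two parts, and at most one of the disjoint cells crosses between them. So one part contains at least $(A^e-1)/2 \ge A^{e-1}$ of the cells. This proves (S2).

We turn to (S3). Among all families of cells witnessing $\scr_j(I) = \rho$, choose one whose first cell is as far to the right as possible. Let $(e,r,h)$ be its triple. By \eqref{ranges}, $V(2A^{e-1}+1)+1 \le A^e$. We can therefore select $V+1$ of the cells, beginning with the first, with $2A^{e-1}$ other cells between each two consecutive selected ones. Let $c_0 < \dots < c_V$ be multiples of $\lambda$, one in each selected cell. Then $(c_0,c_V] \sub I$ and $c_V-c_0 \le \ell_j$. The choice of the family gives $\scr_j(I\cap(c_1,n]) < \rho$.

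Fix $v$ and write $I_v = (c_{v-1},c_v]$. For each of the $2A^{e-1}$ unselected cells in $I_v$, list $B^h$ occurrences witnessing its type. Let $X \sub I_v$ be given by Lemma \ref{sampling} for the combined list. Then $|X| \le P$. We show that $X$ is a $(j,\rho)$-probe. Observe that if an interval $I'$ contains $X+\tau$, then it contains $I_v+\tau$.

Suppose $I'$ contains a copy $X+\tau$. By Markov's inequality, at least $A^{e-1}$ of our cells have at least half of their listed occurrences preserved by $\tau$. Their translates by $\tau$ have type $(r,\max(h-1,0))$. Hence $\scr_j(I') \ge \rho-2$, which is (P1).

Now suppose that $|I'| \le 3\ell_{j+1} = 3G^2\lambda$ and that $I'$ contains more than $D$ copies. By pigeonhole, $b$ of them have shifts $\tau_1 < \dots < \tau_b$ with
$$\tau_b-\tau_1 \le \lambda/E.$$
For each of our cells, consider the $bB^h$ pairs consisting of a listed occurrence and a shift $\tau_i$. Call a pair \textit{good} if the shift preserves the occurrence. By Markov's inequality again, at least $A^{e-1}$ cells have at least $bB^h/2 = B^{h+8}$ good pairs. Let $(z,z+\Lambda]$ be such a cell. We claim that its translate by $\tau_1$ has type $(r+1,h+8)$.

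Take a listed occurrence in this cell, at a position $t$. Take $i < i'$ and put $d = \tau_{i'}-\tau_i$. Since
$$\tau_i+Ed = \tau_{i'}+(E-1)d \le \tau_1+\lambda,$$
the $Ed$ consecutive positions beginning at $t+\tau_i$ lie in
\begin{equation}\label{newcell}
(z+\tau_1,\ z+\tau_1+(r+2)\lambda].
\end{equation}
By \eqref{ranges}, this interval is part of the translated cell. The factor on those $Ed$ positions does not have period $d$. So there is an offset $\delta = \delta(t,i,i')$ with
$$0 \le \delta < (E-1)d \qquad \text{and} \qquad x_{t+\tau_i+\delta} \neq x_{t+\tau_{i'}+\delta}.$$
Set $\delta(t,i',i) = \delta(t,i,i')$.

Given a good pair, with position $t$ and shift $\tau_i$, enlarge its sample by adding $(\delta,x_{t+\tau_i+\delta})$ for each $\delta = \delta(t,i,i')$ with $i' \neq i$. The enlarged sample has size at most $b(r+1)$. It occurs at $t+\tau_i$, and this occurrence lies in \eqref{newcell}. Enlargements of different samples are incompatible because the original samples were. Enlargements of one sample for two shifts $\tau_i,\tau_{i'}$ disagree at the offset $\delta(t,i,i')$. This proves the claim.

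It follows that
$$\scr_j(I') \ge (e-1)+(h+8)-(r+1)-R = \rho+6,$$
which is (P2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{stop}]
Put $\kappa = (\log n)^{2/3}(\log\log n)^{1/3}$. Apply Proposition \ref{scheme} with
$$B = \left\lceil \exp\left((\log n)^{1/3}(\log\log n)^{2/3}\right)\right\rceil$$
and with the least $R$ such that $B^R > n$. Then $R \asymp (\log n/\log\log n)^{2/3}$ and $\log A \asymp \log\log n$, so $\log G \asymp \kappa$. Thus $D+G \le E(x)e^{C\kappa}$. Moreover,
$$\left(1+\frac{\log n}{\log G}\right)\log(PL) \le C\left(\frac{\log n}{\log\log n}\right)^{1/3}\log B \le C\kappa.$$
Theorem \ref{machine} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shallow}]
Write $\beta = \beta(x)$, and take
$$G = \left\lceil \exp\sqrt{\log n\cdot\log(\beta+L)}\,\right\rceil, \quad S = 0, \quad P = 3L\beta+2, \quad D = 4G^2E.$$
Let $\scr_j(I)$ be $0$ if $|I| \ge \ell_j$, and $-1$ otherwise. Then (S1), (S2) and (P1) are automatic.

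For (S3), put $\lambda = \ell_{j-1}$. Since $G \ge 2V+1$, the last $\ell_j$ positions of $I$ contain $V$ consecutive intervals of length $2\lambda$ whose endpoints are multiples of $\lambda$. The part of $I$ after the first of them has score $-1$. It remains to find a probe in each.

Fix one of these intervals, and consider the factors of length $\lambda$ beginning at its first $h = \lceil \lambda/E\rceil$ positions. They are distinct, since two equal ones at distance $d < \lambda/E$ would give a factor of length $Ed$ with period $d$. Associate with such a factor $w$ the sample
$$\{(|v|,w_{|v|+1}) : v \text{ is a special proper prefix of } w\}.$$
These $h$ samples have size at most $\beta$. They are pairwise incompatible, because the longest common prefix of two of the factors is special.

Let $X$ be given by Lemma \ref{sampling} for these $h$ occurrences. Each copy of $X$ in an interval $I'$ yields at least $3h/4$ occurrences of our samples in $I'$. A position hosts at most one of the samples, so it is obtained from at most one copy. If $|I'| \le 3G^2\lambda$, there are therefore at most $4|I'|/(3h) \le D$ copies. So (P2) holds vacuously, and Theorem \ref{machine} gives the stated bound.
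\end{proof}

We now justify the remark after Theorem \ref{shallow}. An infinite word is \textit{linearly recurrent}, with integer constant $K$, if each of its factors of length $\ell$ occurs in each of its factors of length $K\ell$. If it is aperiodic, it contains no $(K+1)^{\text{st}}$ power \cite{dhs}, so occurrences of a factor of length $\ell$ are more than $\ell/K$ apart. In a sufficiently long prefix, each factor of length $1 \le \ell \le n$ thus has frequency between $1/(2K\ell)$ and $2K/\ell$. Extending a nonempty special word by a letter multiplies its frequency by at most $1-1/(8K^2)$. Hence every factor $x$ of length $n$ has $E(x) \le K$ and $\beta(x) = O_K(\log n)$.

\section{Proof of Theorem \ref{machine}}

Fix a scheme for $x$. We may assume $D+G < n$, as otherwise the bound $s(x) \le n+1$ suffices. Let $J \ge 0$ be least with $\ell_{J+1} \ge n$, and set $\scr_0(I) = 0$ for all $I$. We first choose the positions that the automaton should notice. Then we build the automaton and show that it notices them.

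\subsection*{Marks}

We construct sets $\{0,n\} = Z_J \sub Z_{J-1} \sub \dots \sub Z_0$. We also construct, for each level $0 \le j \le J$, positions called \textit{$j$-marks}. Each $j$-mark $p$ has a \textit{color} $\col_j(p) \in \{0,\dots,S\}$.

Suppose $j \ge 1$ and $Z_j$ is given. Round the elements of $Z_j$ down to multiples of $\ell_j$. The intervals between consecutive distinct rounded values are the \textit{$j$-segments}. Each has length at least $\ell_j$. For each $j$-segment, let $I$ be the segment and repeat the following as long as $\rho := \scr_j(I)$ is non-negative.

\begin{enumerate}
\item Take $c_0,\dots,c_V$ from (S3). For $1 \le u \le S+2$, put $U_u = (c_0,c_{u(F+1)}]$.
\item The numbers $\scr_{j-1}(U_u)$ are non-decreasing and lie in $\{0,\dots,S\}$. Choose $u \le S+1$ such that $\scr_{j-1}(U_u) = \scr_{j-1}(U_{u+1})$. Call this common value $\theta$, and put $U = U_{u+1}$.
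\item The set $U\setminus U_u$ consists of $F+1$ intervals $(c_{v-1},c_v]$. Choose $(j,\rho)$-probes $X_1,\dots,X_F$ in the first $F$ of them, in order.
\item Make $p = \max X_F$ a $j$-mark of color $\rho$, and replace $I$ by $I\cap(p,n]$.
\end{enumerate}

We call $U$, $\theta$ and $X_1,\dots,X_F$ the \textit{data} of $p$. By (S3), the score of $I$ drops in each round. Together with (S1), this shows that each segment receives between $1$ and $S+1$ marks. The part of the segment after its last mark has negative score, and so has length less than $\ell_j$.

Let $Z_{j-1}$ consist of $Z_j$, all the numbers $c_v$, and all points of all the chosen probes. The $0$-marks are the positive elements of $Z_0$, each with color $0$. Since $|Z_{j-1}| \le (1+(S+1)(FP+V+1))|Z_j|$, we have
\begin{equation}\label{size}
N := |Z_0| \le (PL)^{C(J+1)}.
\end{equation}

For a $j$-mark $p$, let $p^-$ be the preceding $j$-mark, or $0$ if there is none. The \textit{gap} of $p$ is $(p^-,p]$. It is \textit{short} if its length is at most $3\ell_{j+1}$.

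\begin{lemma}\label{marks}
The marks have the following properties.
\begin{enumerate}
\item[(i)] For each $z \in Z_j$, some integer $p$ with $z-2\ell_j < p \le z$ is a $j$-mark or is $0$.
\item[(ii)] Each $j$-mark $p$ satisfies $\scr_j((p^-,p]) \le \col_j(p)+1$.
\item[(iii)] Let $j \ge 1$, and let $p$ be a $j$-mark with data $U,\theta,X_1,\dots,X_F$. Every $(j-1)$-mark in $U$ has color at most $\theta$. One of them lies before $X_1$ and has color at least $\theta-1$. Another lies after $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are trivial for $j=0$, so let $j \ge 1$. For (i), the rounded value of $z$ is $0$ or the right end of a segment. The last mark of that segment is less than $\ell_j$ from its right end.

For (ii), if $p$ is not the first mark of its segment, or if $p^-=0$, the gap lies in the interval $I$ from which $p$ was chosen. Otherwise the gap is the union of an interval of negative score and a subinterval of that $I$, and we apply (S2).

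Part (iii) is clear for $j=1$, since every positive $c_v$ is a $0$-mark. For $j \ge 2$, each $(c_{v-1},c_v]$ is a union of $(j-1)$-segments. The upper bound on colors follows by monotonicity. By (S2), some segment in $U_u$ has score at least $\theta-1$, and the color of its first mark equals that score. Finally, the last interval $(c_{v-1},c_v]$ of $U$ lies after $p$ and contains a segment, hence a mark.
\end{proof}

\subsection*{Routes and chains}

Suppose that $z \in Z_i$, that $a$ is an $i$-mark or an element of $Z_i$, and that $0 < z-a \le 2\ell_{i+1}$. The \textit{$i$-route} from $a$ to $z$ is defined recursively. It first steps through all the $i$-marks in $(a,z]$, in order; these steps are \textit{links of level $i$}. Let $a'$ be the last point reached, with $a'=a$ if there is no such mark. If $a' < z$, the route continues along the $(i-1)$-route from $a'$ to $z$.

This is well defined. If $i=0$, then $a' = z$. If $i \ge 1$, then $a',z \in Z_{i-1}$, and $z-a' < 2\ell_i$ by Lemma \ref{marks}(i). Applying that lemma to $a$ (if $a$ is not itself an $i$-mark), and using $2\ell_{i+1}+2\ell_i \le 3\ell_{i+1}$, we also obtain:
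\begin{equation}\label{short}
\text{a link of level $i$ from $a$ to $p$ has $p^- \le a$, and the gap of $p$ is short.}
\end{equation}
Here $p$ is regarded as an $i$-mark.

Now let $j \ge 1$, and let $p$ be a $j$-mark with data $U,\theta,X_1,\dots,X_F$. By Lemma \ref{marks}(iii), we may fix a $(j-1)$-mark $s \in U$ that lies before $X_1$ and has color at least $\theta-1$. The \textit{chain} of $p$ begins at $s$ and visits all points of $X_1\cup\dots\cup X_F$ in increasing order, along $(j-1)$-routes. We call $s$ its \textit{starter}, $(s,p]$ its \textit{window}, and
\begin{equation}\label{threshold}
\eta := \col_{j-1}(s)-3 \ \ge\ \theta-4
\end{equation}
its \textit{threshold}. Cutting the chain at $\max X_1,\dots,\max X_{F-1}$ divides its links into \textit{stages} $1,\dots,F$. Every point of $X_k$ is the end of a link in stage $k$.

The \textit{label} of a link in this chain is $(\rho,\eta,k,i,\sigma)$. Here $\rho = \col_j(p)$, $k$ is the stage of the link, $i$ is its level, and $\sigma$ is the color of its end as an $i$-mark.

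Since $p^- < s < p$, the windows of the chains of $j$-marks are disjoint and contain none of their starters. In particular, the links in these chains all have different ends. Every $(j-1)$-mark in a window is the end of one of its links. All starters and all ends of links belong to $Z_0$.

\subsection*{The automaton}

Choose a prime $m$ dividing none of the following nonzero integers:
\begin{itemize}
\item[(M1)] the differences of distinct elements of $Z_0$;
\item[(M2)] the differences $t-z$, where $z \in Z_0$ and $p^- < t < p$ for a $0$-mark $p$ with a short gap;
\item[(M3)] the shifts $\tau \neq 0$ for which $X+\tau$ is a copy of $X$ inside $I'$, where $j \ge 1$, $X$ is a probe of a $j$-mark of color $\rho$, and $I'$ is a short gap of a $j$-mark with $\scr_j(I') \le \rho+5$.
\end{itemize}
Each level has at most $N$ gaps and at most $N$ probes. By (P2), we have listed at most $Y = (1+3G+JD)N^2$ integers, each of absolute value at most $n$. One of the first $YL+1$ primes therefore works, and we may take
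\begin{equation}\label{clock}
m \le (D+G)N^2L^C.
\end{equation}
All congruences below are modulo $m$ unless stated otherwise.

The automaton keeps the time $t$ modulo $m$. On reading a letter, it processes the levels $0,1,\dots,J$ in order, and each level may \textit{emit} one color. Level $0$ emits the color $0$ exactly when $t \equiv z$ and $x_t = x_z$ for some $0$-mark $z$.

Each level $j \ge 1$ has a register, initially idle, and primes $q_{j,1},\dots,q_{j,F}$ to be chosen shortly. To \textit{load} a link from $a$ to $p$ in stage $k$, the register stores the label of the link and a counter equal to $p-a$ modulo $q_{j,k}$. It does not store which link this is. At time $t$, it acts as follows.

\begin{enumerate}
\item[(R1)] Suppose the register holds a label $(\rho,\eta,k,i,\sigma)$. It subtracts $1$ from the counter. It \textit{wakes} if level $i$ emits $\sigma$, or if level $j-1$ emits a color at least $\eta$. If it does not wake, it does nothing more.

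On waking, it tests two things: that the counter is $0$, and that $t$ is congruent to the end of a link with the same label in the chain of some $j$-mark. By (M1), there is at most one such link. If the test succeeds, the register loads the next link of that chain; if the chain has no next link, it emits $\rho$ and becomes idle. If the test fails, the register becomes idle and goes on to (R2).

\item[(R2)] This rule applies if the register was idle before time $t$, or has just failed a test. Suppose $t$ is congruent to the starter $s$ of the chain of a $j$-mark, and level $j-1$ emits $\col_{j-1}(s)$. Then the register loads the first link of that chain. We say that an \textit{attempt} begins.
\end{enumerate}

An attempt lasts until the register next becomes idle. The entries $\rho$ and $\eta$ of the label are constant throughout it.

A level $j \ge 1$ emits only when some lower level does, so every emission is accompanied by one at level $0$. By (M1), therefore,
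\begin{equation}\label{letter}
\text{if some level emits at a time $t \equiv z$, where $z$ is a $0$-mark, then $x_t = x_z$.}
\end{equation}

The next lemma adapts the gap filtering of \cite[Lemma 6]{bathie}.

\begin{lemma}\label{primes}
The $q_{j,k}$ can be chosen among the first $2L$ primes so that the following holds in the run on $x$. Suppose an attempt at level $j$ begins at time $t_0$ and emits $\rho$ at time $t_1$. Then $(t_0,t_1]$ contains a copy $X+\tau$, with $\tau \equiv 0$, of a probe $X$ of some $j$-mark of color $\rho$.
\end{lemma}

\begin{proof}
We choose the primes level by level. Once those below level $j$ are fixed, so are all emissions below level $j$. Choose $q_{j,1},\dots,q_{j,F}$ independently and uniformly from the first $2L$ primes.

For each time $t_0$ at which (R2) would start an idle register, consider the attempt that would result if the counter were never tested. This \textit{lenient} attempt does not depend on the $q_{j,k}$. An actual attempt that begins at $t_0$ and ends in an emission coincides with it.

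A lenient attempt that ends in an emission passes through the stages $1,\dots,F$ in order. Call a stage \textit{exact} if each link loaded in that stage is held for precisely its length. Suppose no stage is exact. Then, for each $k$, passing the counter tests requires $q_{j,k}$ to divide a fixed nonzero integer of absolute value at most $n$. This happens for all $k$ with probability at most $2^{-F} < 1/n$. There are at most $n$ values of $t_0$. So we can choose the primes such that every actual attempt ending in an emission has an exact stage.

Let $k$ be such a stage. The first link loaded in it is the first link of stage $k$ in the chain of some $j$-mark of color $\rho$. Say this link goes from $a$ to $p$. It is loaded at a time $a+\tau$ with $\tau \equiv 0$, and by exactness the register next wakes at time $p+\tau$. By (M1), the link found by the test is the same link. Continuing in this way, the attempt follows all of stage $k$ of this chain, shifted by $\tau$. In particular, it wakes at time $z+\tau$ for every $z \in X_k$. By \eqref{letter}, $X_k+\tau$ is a copy of $X_k$.
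\end{proof}

Fix such primes. The following lemma is the heart of the proof.

\begin{lemma}\label{correct}
Let $0 \le j \le J$ and let $p$ be a $j$-mark. In the run on $x$:
\begin{enumerate}
\item[(a)] level $j$ emits $\col_j(p)$ at time $p$;
\item[(b)] every color emitted by level $j$ strictly between times $p^-$ and $p$ is at most $\col_j(p)+3$;
\item[(c)] if the gap of $p$ is short, every such color is at most $\col_j(p)-5$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=0$, parts (a) and (b) are immediate. Part (c) holds because (M2) rules out any emission strictly inside a short gap. Let $j \ge 1$, and assume the lemma for all lower levels. Below, chains, starters and windows are those of $j$-marks.

\medskip

\noindent\textit{Step 1. If the register loads the first link of a chain at the time $s$ of its starter, then it follows that chain to the end and emits there.}

Suppose the register loads, at time $a$, a link of this chain from $a$ to $a'$, of level $i$. By (a), level $i$ emits $\col_i(a')$ at time $a'$. If the register has not woken before then, it wakes at $a'$ and passes the test. So it suffices to show that it does not wake at a time $t$ with $a < t < a'$.

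By \eqref{short} and (c), level $i$ does not emit $\col_i(a')$ at time $t$. It remains to consider level $j-1$. Let $U$ and $\theta$ belong to the data of the chain. The time $t$ is not a $(j-1)$-mark, since all such marks in the window are ends of links. By Lemma \ref{marks}(iii), the first $(j-1)$-mark after $t$ lies in $U$ and has color at most $\theta$. Its gap lies after $s$, hence inside $U$, and so is short. By (c), any color emitted by level $j-1$ at time $t$ is at most $\theta-5$. This is below the threshold, by \eqref{threshold}.

\medskip

\noindent\textit{Step 2. Rule \textup{(R2)} is applied at every $(j-1)$-mark $g$ that lies in no window.}

We induct on $g$. The induction hypothesis and (a) show that every chain whose starter precedes $g$ was begun at its starter. By Step 1, each was followed to its end. That end precedes $g$, since $g$ lies in no window.

Consider the preceding $(j-1)$-mark $g^-$, allowing $g^-=0$. If $g^-$ is a starter or lies in a window, the register is idle at the end of the corresponding chain. Otherwise it is idle after time $g^-$, by the induction hypothesis and (M1). In either case, an attempt that is still running when time $g$ arrives began strictly between $g^-$ and $g$.

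By (b), the color that began this attempt is at most $\col_{j-1}(g)+3$. Its threshold is therefore at most $\col_{j-1}(g)$. By (a), the register wakes at time $g$. All ends of links lie in windows, so by (M1) none is congruent to $g$. The test fails, and (R2) is applied.

\medskip

\noindent\textit{Step 3. Conclusion.}

Starters lie in no window. So Steps 1 and 2, with (a) for level $j-1$, show that every chain is begun at its starter and followed to its end. This proves (a) for level $j$.

Suppose level $j$ emits $\rho$ strictly between $p^-$ and $p$. Let $s$ be the starter of the chain of $p$. The register is idle after time $p^-$, and it follows this chain from time $s$ on. So the attempt that emitted $\rho$ took place within $(p^-,s]$. By Lemma \ref{primes}, this interval contains a copy $X+\tau$, with $\tau \equiv 0$, of a probe $X$ of a $j$-mark of color $\rho$. All probes of $j$-marks lie in windows, and no window meets $(p^-,s]$. Hence $\tau \neq 0$.

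By (P1) and Lemma \ref{marks}(ii),
$$\rho-2 \le \scr_j((p^-,p]) \le \col_j(p)+1,$$
which proves (b). Finally, suppose the gap is short and $\rho \ge \col_j(p)-4$. Then $\scr_j((p^-,p]) \le \rho+5$, so $\tau$ is one of the integers in (M3). This contradicts $\tau \equiv 0$, and proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{machine}]
Add a controller that follows the $J$-route from $0$ to $n$. This route has at most $N$ links, and the controller remembers which one it is on. On a link of level $i$ ending at $p$, it waits until level $i$ emits $\col_i(p)$, and then moves to the next link. The automaton accepts once the route is finished.

By \eqref{short} and Lemma \ref{correct}(a),(c), each link is completed exactly at its end. So the automaton accepts $x$ and no proper prefix of $x$.

Since $S,J \le L$, each register has at most $L^C$ states. The automaton therefore has at most $m(N+1)L^{CJ}$ states. The theorem follows from \eqref{size}, \eqref{clock} and $J \le \log n/\log G$.
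\end{proof}

\section{Tightness of our methods}

The factor $E(x)$ in Theorem \ref{stop} is needed for every word, in the following sense.

\begin{proposition}\label{lower}
Every nonempty word $x$ has a prefix $z$ with $s(z) > E(x)$.
\end{proposition}

\begin{proof}
Put $e = E(x)$, and let $z = wu^e$ be a prefix of $x$ with $u$ nonempty. An automaton with at most $e$ states reaches the same state on $wu^i$ and $wu^{i'}$ for some $0 \le i < i' \le e$. It then reaches the same state on $z$ and on its proper prefix $wu^{e-(i'-i)}$.
\end{proof}

Thus no method that works by counting up to the first difference can bound $f(n)$ in general. The obstacle appears in our proof as follows. A pattern inside a power $u^e$, with $e$ much larger than $m$ and $m \nmid |u|$, recurs at every residue modulo $m$, so the clock cannot discard it. To remove $E(z)$ from Theorem \ref{main}, one would need to cross such a power by recognizing where it ends, while ignoring these recurrences. We have not been able to do this within the bound of Theorem \ref{main}.

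\begin{thebibliography}{9}

\bibitem{half} G. Bathie, \textit{Separating words with automata in the half-adversarial case}, arXiv:2608.28385, 2026.

\bibitem{bathie} G. Bathie, \textit{Separating words with $O(n^{1/4+o(1)})$ states}, arXiv:2612.13417, 2026.

\bibitem{chase} Z. Chase, \textit{A new upper bound for separating words}, arXiv:2007.12097, 2020.

\bibitem{dhs} F. Durand, B. Host, and C. Skau, \textit{Substitutional dynamical systems, Bratteli diagrams and dimension groups}, Ergodic Theory Dynam. Systems 19 (1999), 953--993.

\bibitem{gk} P. Goral\v{c}\'ik and V. Koubek, \textit{On discerning words by automata}, ICALP 1986, Lecture Notes in Comput. Sci. 226, 116--122.

\bibitem{kazana} T. Kazana, \textit{Separating binary words with $O(n^{1/3}\log^2 n)$ states}, arXiv:2612.08169, 2026.

\bibitem{robson} J. M. Robson, \textit{Separating strings with small automata}, Inform. Process. Lett. 30 (1989), 209--214.

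\bibitem{vishkin} U. Vishkin, \textit{Deterministic sampling---a new technique for fast pattern matching}, SIAM J. Comput. 20 (1991), 22--40.

\bibitem{xu} C. Xu, \textit{An elementary proof of the $\widetilde{O}(n^{1/3})$ bound for separating words}, arXiv:2609.08191, 2026.

\end{thebibliography}

\end{document}
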